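# Perfect Limited Magnitude Burst Correcting Codes for All Magnitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that perfect linear codes correcting a cyclic $b$-burst of $(k_2,k_1)$-limited-magnitude errors exist for all magnitudes and all $b\ge2$. They exist at every length for which the size of the error ball has no small prime factor, and any abelian group of that order can serve as the syndrome group. These lengths have positive density. We show that the restriction on small primes cannot be dropped in general, but that the sphere-packing bound can be met up to an additive constant at every length. We also determine the asymptotic size of maximal $B[0,3](q)$ sets for prime $q$.

## I. Introduction

An error in a multilevel flash memory usually moves a cell by only a few levels [3], and interference between neighboring cells makes such errors cluster. Wei and Schwartz [2] therefore introduced codes correcting one burst of limited-magnitude errors.

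Fix integers $0\le k_1\le k_2$ with $k_2\ge1$, and $b\ge2$. The order of $k_1,k_2$ is no restriction, since errors can be negated. Put
$$A=[-k_1,k_2],\qquad A^*=A\setminus\{0\},\qquad s=k_1+k_2,\qquad K=s(s+1)^{b-1}.$$
Let $\mathcal E(n)$ be the set of vectors in $A^n$ supported within $b$ consecutive positions. Define $\mathcal E^\circ(n)$ in the same way with positions read cyclically. For cyclic bursts we always assume $n\ge 2b-1$, so that $|\mathcal E^\circ(n)|=Kn+1$.

A lattice $\mathcal C\subset\mathbb Z^n$ is a *linear $(k_2,k_1)$-limited magnitude cyclic $b$-burst correcting code* if the translates of $\mathcal E^\circ(n)$ by $\mathcal C$ are disjoint. Below we simply say *code*. Every code satisfies the sphere-packing bound $|\mathbb Z^n/\mathcal C|\ge Kn+1$, and it is *perfect* if equality holds.

Our results are the following.

### A. Perfect burst correcting codes

Wei and Schwartz [2] found infinite families of perfect codes for $b\in\{2,3\}$ and $(k_2,k_1)\in\{(1,0),(1,1)\}$. Yuan, Chen, Feng and Ge [1, Section VIII] found infinite families for all $b\ge2$ when $k_1+k_2\le4$. For larger magnitudes they gave sufficient conditions, which require $b$ to be large and include an arithmetic hypothesis. Apart from a family in [2] with $b=2$ and $(k_2,k_1)=(1,0)$, these constructions need $Kn+1$ to be a prime power, so their lengths have density zero. We remove both the restriction on the parameters and the need for a field.

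**Theorem I.1.** *For all $k_1,k_2$ and $b\ge2$ there is a constant $P$ with the following property. If $Kn+1$ has no prime factor at most $P$, then for every abelian group $G$ of order $Kn+1$ there is a perfect code $\mathcal C\subset\mathbb Z^n$ with $\mathbb Z^n/\mathcal C\cong G$.*

Thus every sufficiently large prime $q\equiv1\pmod K$ gives a perfect code of length $(q-1)/K$. Also, every positive multiple of $\prod_{p\le P}p$ is the length of a perfect code.

The theorem is false for $b=1$. For a prime $q\equiv7\pmod8$, the order of $2$ is odd, so $\mathbb Z_q\setminus\{0\}$ cannot be partitioned into sets $\{x,2x\}$.

### B. Codes of arbitrary length

One might hope for perfect codes of all sufficiently large lengths. This is false.

**Proposition I.2.** *Suppose that $k_1+k_2$ is even and an odd prime $p$ divides $k_1+1$ and $k_2+1$. If $p\mid Kn+1$, there is no perfect code of length $n$.*

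Here $p\nmid K$, so a whole residue class of lengths is excluded. For $(k_2,k_1)=(2,2)$ and $b=2$, it is $n\equiv1\pmod3$. The loss, however, is always bounded.

**Theorem I.3.** *For all $k_1,k_2$ and $b\ge2$ there is a constant $C_0$ such that every length $n\ge2b-1$ admits a code with $|\mathbb Z^n/\mathcal C|\le Kn+C_0$.*

### C. Maximal size of splitter sets

Let $M(0,3;q)$ be the largest size of a set $B\subset\mathbb Z_q$ for which the elements $\lambda x$, with $\lambda\in\{1,2,3\}$ and $x\in B$, are distinct and nonzero. In [1, Section V] it is shown that $M(0,3;q)\ge(q-1)/5$ for primes $q>23$, and the lower limit of $M(0,3;q)/(q-1)$ is posed as a problem. One of our lemmas answers it.

**Proposition I.4.** *As $q\to\infty$ through the primes, $M(0,3;q)/(q-1)\to1/3$.*

### D. Methods

Grouping proportional bursts and packing their multiplier sets is the idea behind the cyclotomic criterion of [1]. Section IV solves a version of this packing problem for all parameters.

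We then replace cyclotomy by the absorption method [8]. Its use in groups follows Müyesser and Pokrovskiy [9], who embed configurations with free variables in random sets and find almost perfect matchings with one nonrandom vertex class. Turning an integral relation into an absorber is an idea from Keevash's work on designs [10], and arranging absorbers along a sparse template is due to Montgomery [11].

## II. Preliminaries

### A. Generalized splittings

A *path* in an abelian group is a sequence $x$ of length $\ell\ge b-1$. Its *sums* are the elements $e\cdot x$ with $0\ne e\in\mathcal E(\ell)$. They form a multiset $B(x)$, whose size grows by $K$ when $\ell$ grows by one. The sums of a cyclic sequence are defined using $\mathcal E^\circ(\ell)$. A family of paths or cyclic sequences is *clean* if all its sums are distinct and nonzero. We say that it *covers* these sums.

If $x\in G^n$ is a clean cyclic sequence, the kernel of $e\mapsto e\cdot x$ is a code of index at most $|G|$. When $|G|=Kn+1$, it is perfect with quotient $G$. Every perfect code arises in this way [4].

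### B. Lines and atoms

Each nonzero cyclic burst has a unique starting position, from which it reads as a pattern in $A^*\times A^{b-1}$. Partition these $K$ patterns into *lines*, that is, classes of proportional vectors. A line has the form $\Lambda_v v$, where $v$ is primitive and
$$\Lambda_v=[-m',m]\setminus\{0\},\qquad 0\le m'\le m.$$
We identify the line with $v$ and call $(m',m)$ its *type*. The line is *single* if its type is $(0,1)$, *double* if its type is $(1,1)$, and *long* otherwise. The *content* of a vector is the greatest common divisor of its entries.

Let $\Lambda_0=\{1\}$ if $k_1<k_2$, and $\Lambda_0=\{\pm1\}$ if $k_1=k_2$. This is the multiplier set of $v_0=(k_2,1,0,\dots,0)$. An *atom* of a group is a set $\Lambda_0x$ with $x\neq0$. A clean family always covers a union of atoms.

### C. Number theoretic tools

Let $w(N)=p-1-N$, where $p$ is the least prime greater than $N$. Nagura [6] proved that $p\le6N/5$ for $N\ge25$. Together with inspection of smaller $N$, this gives
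$$w(N)\le \frac N5-1\quad(N\ge25),\qquad w(N)\le5\quad(N\le24),\qquad w(N)\le\frac{N-1}2\quad(N\ge1).$$
We also use $\sum_pp^{-2}<0.4523$.

**Lemma II.1.** *The reciprocals of $N\ge1$ distinct odd primes have sum at most $(1+\ln N)/3$.*

*Proof.* The case $N=1$ is clear. For $i\ge3$, the $i$th odd prime is at least $3i-2$, and $\frac1{3i-2}\le\frac13\ln\frac{i-1/6}{i-7/6}$ by convexity. For $N\ge2$, the sum is therefore at most $\frac8{15}+\frac13\ln\frac{6N}{11}\le\frac{1+\ln N}3$. ∎

**Lemma II.2.** *Let $W(a)=\sum_{y=1}^a(\gcd(a,y)-1)(\gcd(a,y+1)-1)$. Then $W(a)\le0.138a^2$ and $W(a)\le2.5a^{3/2}$. If $a$ is odd, then $W(a)\le0.072a^2$.*

*Proof.* For $p^e\,\|\,a$, put $x_p=e(1-1/p)$. The Chinese remainder theorem gives
$$\frac{W(a)}a=\prod_{p\mid a}(1+2x_p)-2\prod_{p\mid a}(1+x_p)+1=\sum_{|I|\ge2}(2^{|I|}-2)\prod_{p\in I}x_p,$$
where $I$ runs over sets of prime divisors of $a$. Neither $x_p/p^e$ nor $p^{-e}$ increases with $e$, or with $p$ when $e=1$. Hence, among integers with $j$ distinct prime factors, $W(a)/a^2$ is largest at the product of the first $j$ primes. The same holds for odd integers and odd primes.

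We have $W(6)=4$, $W(30)=124$, $W(210)=3616$, $W(15)=16$ and $W(105)=664$. For larger $j$, use $W(a)/a^2\le3^j/a$. This proves both quadratic bounds.

Finally, $(1+2x_p)p^{-e/2}$ is at most $1.5,\ 1.35,\ 1.17,\ 1.03$ for $p=2,3,5,7$, respectively, and at most $1$ otherwise. The product of these numbers is less than $2.5$. ∎

### D. Combinatorial tools

Except in Section III, $G$ is a nontrivial finite abelian group whose order has no prime factor at most $P$. The constant $P$ is chosen last, so each of the finitely many nonzero rational numbers we use acts invertibly on $G$. Asymptotic notation refers to $P\to\infty$, uniformly in $G$.

For $f:G\to\mathbb R$ and $j\ge2$, the Gowers norm is defined by
$$\|f\|_{U^j}^{2^j}=\mathbb E_{x,h_1,\dots,h_j}\prod_{I\subset[1,j]}f\Big(x+\sum_{i\in I}h_i\Big).$$
We need the generalized von Neumann inequality (see [7]).

**Lemma II.3.** *Let $\psi_0,\dots,\psi_j$ be fixed, pairwise nonproportional rational linear forms. For functions $f_i:G\to[-1,1]$, we have $|\mathbb E_x\prod_if_i(\psi_i(x))|\le\|f_0\|_{U^j}$.*

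*Proof.* Choose rational vectors $a_i$ with $\psi_i(a_i)=0$ and $\psi_0(a_i)=1$. Replace $x$ by $x+\sum_{i\ge1} t_ia_i$ and average over $t_i\in G$. The $i$th factor does not depend on $t_i$. Applying Cauchy–Schwarz once for each $i\ge1$ gives the bound. ∎

**Theorem II.4** (Kahn [5, Theorem 1.2]). *For every $N$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds. Give nonnegative weights to the edges of an $N$-uniform hypergraph, with total at most $1$ through each vertex and less than $\delta$ through each pair of vertices. Then some matching has size at least $1-\varepsilon$ times the total weight.*

## III. A nonexistence result on perfect burst correcting codes

*Proof of Proposition I.2.* Suppose that $x\in G^n$ is a clean cyclic sequence and $|G|=Kn+1$. Let $\chi$ be a character of $G$ of order $p$, and put $F(g)=\sum_{a\in A}\chi(g)^a$. If $\chi(g)=1$, then $F(g)=s+1$. Otherwise the sum over $[-k_1,k_2+1]$ vanishes and its last term is $1$, so $F(g)=-1$. In both cases $F(g)$ is an odd integer. But
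$$0=\sum_{g\in G}\chi(g)=1+\sum_{i\in\mathbb Z_n}(F(x_i)-1)\prod_{j=1}^{b-1}F(x_{i+j}),$$
and the right side is odd. ∎

## IV. On packing the multiplier sets

In this section we prove the following proposition.

**Proposition IV.1.** *There are a finite set $\Omega$ with an action of $\mathbb Q^\times$ and points $\omega_v\in\Omega$, one for each line $v\ne v_0$, such that $|\Omega|\le K-|\Lambda_0|$ and all the points $\lambda\omega_v$ with $\lambda\in\Lambda_v$ are distinct.*

### A. Cells

A *cell* is a finite $\mathbb Q^\times$-set on which $-1$ has no fixed point. To *place* a line $v$ at a point $\omega$ is to occupy the points $\lambda\omega$, $\lambda\in\Lambda_v$. No point may be occupied twice. An unoccupied point is a *hole*, and a hole is *lonely* if its negative is occupied.

Let $S$ and $T$ count the single and double lines.

**Lemma IV.2.** *Proposition IV.1 holds if the long lines can be placed in cells having altogether $h$ holes, $h_1$ of them lonely, so that*
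$$h<S+2T,\qquad\text{and}\qquad h_1<S\ \text{ if }k_1<k_2.\tag{$*$}$$

*Proof.* The cells have total size $K-S-2T+h<K$. Both numbers are even, so we can add at least one copy of $\{\pm1\}$, with the sign action, to reach size $K$. Fill the lonely holes with single lines. The remaining holes form opposite pairs, which we fill with the double lines and the remaining single lines.

If $k_1=k_2$, then $S=h_1=0$. Arrange that $v_0$ fills an added copy, and delete that copy. If $k_1<k_2$, then $S-h_1$ is even and positive. Arrange that $v_0$ and another single line fill an added copy, and replace that copy by one fixed point carrying the other line. ∎

For an odd prime $p$, let $\mathbb Q^\times$ act on $\mathbb F_p^\times$ by multiplication, after powers of $p$ are discarded. The *standard cell* of a long line of type $(m',m)$ is $\mathbb F_p^\times$, where $p$ is the least prime exceeding $m+m'$, with the line placed at $1$. It has $w(m+m')$ holes.

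We make one exception. For type $(2,5)$ we use $\mathbb Z_8$, where $-1,2,3,5$ act by adding $4,1,6,3$ and the other primes act trivially. This leaves one hole.

For $c=2,3$, put $f_c(m)=m-c\lfloor m/2\rfloor-\lfloor m/3\rfloor$.

**Lemma IV.3.** *A standard cell has at most $\min\{-f_3(m),\ m-m'-2f_2(m)\}$ holes. At most $m-m'$ of them are lonely, and at most $m-2$ if $m'=0$.*

*Proof.* The number of holes is at most $m-m'+w(2m)$. For $m\le12$, the first assertion follows from this table.

| $m$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| most holes | 1 | 1 | 3 | 2 | 3 | 3 | 3 | 3 | 3 | 3 | 5 |
| $-f_3(m)$ | 1 | 1 | 3 | 2 | 5 | 4 | 6 | 6 | 8 | 7 | 10 |
| $w(2m)$ | 0 | 0 | 2 | 0 | 0 | 2 | 0 | 0 | 2 | 0 | 4 |
| $-2f_2(m)$ | 0 | 0 | 2 | 0 | 4 | 2 | 4 | 4 | 6 | 4 | 8 |

For $m\ge13$, there are at most $2m/5\le(5m-13)/6\le-f_3(m)$ holes, and $w(2m)\le2m/5-1\le(2m-10)/3\le-2f_2(m)$.

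A lonely hole is the negative of a point with multiplier in $(m',m]$. Finally, $w(m)\le m-2$ for $m\ge2$. ∎

Call a long line *simple* if $m-m'=1$, and *wide* if $m-m'\ge2$. Two simple lines can sometimes be *merged* into one cell.

**Lemma IV.4.** *Let $g,g'\ge2$ be coprime. Lines of types $(g-1,g)$ and $(g'-1,g')$ fit in one cell with no lonely holes and at most $3(g-1)(g'-1)$ holes. If $g'=2$, they also fit in a cell with no lonely holes and at most $-f_3(g)-f_3(2)$ holes.*

*Proof.* Use $\mathbb F_p^\times\times\{\pm1\}$, with the absolute value acting on the first factor and the sign on the second. Place the lines at $(g',1)$ and $(g,-1)$. Together they occupy
$$(ig',\pm1)\quad(0<i<g),\qquad(jg,\pm1)\quad(0<j<g'),\qquad(gg',\pm1).$$
These points are distinct if $p$ is the least prime exceeding $gg'$. There are then $2(g-1)(g'-1)+2w(gg')$ holes. We have $2w(gg')\le gg'/2-1\le(g-1)(g'-1)$, by inspection for $gg'\le24$ and by Nagura's bound otherwise.

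If $g'=2$, the least prime $p>g$ suffices, since $0<|2i-g|<p$ for $1\le i\le g$. There are $2w(g)-2$ holes. This is $0$ for $g=3,5,9,11$, is $4$ for $g=7$, and is at most $\max\{8,2g/5\}\le-f_3(g)$ for $g\ge13$. ∎

### B. Counting the holes

Sorting patterns by their support splits them into the *axis* $A^*\times\{0\}^{b-1}$ and copies of $Q_j=(A^*)^j$, $2\le j\le b$. There is at least one copy of $Q_2$. If the axis is long, we give it a standard cell. It suffices to achieve $(*)$ for each $Q_j$ separately, **including the holes of the axis in the count when $j=2$**. From now on, $S,T,h,h_1$ refer to one such piece.

Let $D=(Q_j\cup-Q_j)/\{\pm1\}$. A line of type $(m',m)$ contributes $m$ elements to $D$, of which $\lfloor m/i\rfloor$ are divisible by $i$. In each open orthant, $Q_j\cup-Q_j$ is closed under decreasing the absolute values of coordinates. Its points divisible by $i$ are therefore the outer corners of disjoint cubes of $i^j$ points in this set. So at most $|D|/i^2$ elements of $D$ are divisible by $i$. Summing over the lines of $Q_j$ gives
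$$\sum f_3(m)\ge\tfrac5{36}|D|,\qquad\sum f_2(m)\ge\tfrac7{18}|D|.$$

Let $\mathcal A$ be the set of vectors in the piece, with the axis included if $j=2$, that have an entry greater than $k_1$. A line contains $m-m'$ such vectors. With standard cells, Lemma IV.3 and $f_c(1)=1$ yield
$$S+T-h\ge\tfrac5{36}|D|-w(s),\tag{1}$$
$$S+2T-h\ge\tfrac79|D|-|\mathcal A|-w(s).\tag{2}$$
The term $w(s)$ accounts for the axis and is omitted when $j\ge3$. For $j=2$, we have $|D|=s^2-2k_1^2$.

*1) The case $j\ge3$.* By (1), $h<S+2T$. Applying the bounds on lonely holes line by line, $S-h_1$ is at least the number of primitive vectors in $\mathcal A$ minus the number of nonprimitive ones.

Partition $\mathcal A$ by fixing the position and value of the first entry exceeding $k_1$, and the signs of all other entries. In each part, the other absolute values range over a product of at least two intervals starting at $1$. The proportion of nonprimitive vectors is thus at most $\sum_pp^{-2}<1/2$. This proves $(*)$.

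*2) The case $j=2$, $k_1=k_2$.* The right side of (2) is at least $\frac{14}9k_2^2-k_2>0$.

*3) The case $j=2$, $k_2\ge2k_1$, $(k_2,k_1)\ne(2,1)$.* The two entries of a double line have opposite signs and absolute values in $(k_1/2,k_1]$. Hence (1) gives
$$S-h\ge\tfrac5{36}(s^2-2k_1^2)-\lceil k_1/2\rceil^2-w(s).$$
As $k_1\le s/3$, this is at least $\frac{13}{162}s^2-\frac23s+\frac14$, which is positive for $s\ge8$. For $s\le7$, positivity follows by substituting $w(1),\dots,w(7)=0,0,1,0,1,0,3$ in the display.

*4) The cases $j=2$, $(k_2,k_1)=(2,1),(3,2)$.* Here $h=2$ and $S\ge4$.

### C. The nearly symmetric case

It remains to treat $j=2$ with $k_1<k_2<2k_1$ and $k_2\ge4$. Single lines can now be scarce, and merging is needed. Write $k=k_2$ and $t=k_2-k_1$. Then $t\le k_1-1$ and $s\ge3t+2$.

The *height* of a line is $H=\max_i|v_i|$. We have $m'=\lfloor k_1/H\rfloor$ and $m\le k/H$, so $m\le2m'+1$. Hence the single lines are exactly the primitive vectors of $\mathcal A$. A vector of $\mathcal A$ with content $g$ has largest entry $gH\in(k_1,k]$. In particular, wide lines have $H\le t-1$. If $n_H$ counts the lines of height $H$ meeting $\mathcal A$, then $n_1=2$ and $n_H\le4\varphi(H)$, where $\varphi$ is Euler's function.

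For $a\in(k_1,k]$, the vectors with largest entry $a$ form two *rows*:

- A row of length $Y=a$ has the vectors $(a,y),(y,a)$ with label $y$, for $1\le y<a$, and the vectors $(a,a),(a,0)$ with label $a$.
- A row of length $Y=k_1$ has the vectors $(a,-y),(-y,a)$ with label $y$, for $1\le y\le k_1$.

Each label $y\in[1,Y]$ occurs twice in its row, with content $\gcd(a,y)$. Sums over $a$ below run over $(k_1,k]$. Thus $|\mathcal A|=2\sum_a(a+k_1)$.

Let $\nu$ be the largest number of distinct odd prime factors of any such $a$. Let $\sigma$ be the sum of $1/p$ over the odd primes dividing some $a$. Let $\mathcal Q$ consist of $4$ and all odd primes, and put
$$c(t)=\frac14+\sum_{q\in\mathcal Q}\frac1q\Big\lfloor\frac{t-1}q\Big\rfloor\le0.265\,t.$$

**Lemma IV.5.** *Condition $(*)$ can be achieved if $t\ge2$ and*
$$c(t)+\sigma<\frac t2-\frac{t(t-1)}{4s}.\tag{3}$$

*Proof.* Let $N_2$ count the lines of type $(1,2)$, and $N_o$ the simple lines with $m$ odd. Merge $\min\{N_2,N_o\}$ pairs of these by the second part of Lemma IV.4, and use standard cells otherwise. The axis is wide and is not merged. Inequality (1) remains valid. Its right side is positive because $|D|\ge s^2/2$ and $s\ge8$.

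It remains to show $h_1<S$. Note that the only wide types with $m\le4$ are $(1,3)$ and $(2,4)$, and their cells have no holes.

Suppose first that $N_2\le N_o$. Let $\alpha_2$ and $\alpha_3$ count the vectors of $\mathcal A$ with content $2$ and content at least $3$, respectively. A vector of content $2$ lies on a line of type $(1,2)$ or $(1,3)$. Its cell has no lonely hole and also contains a vector counted by $\alpha_3$. Therefore $h_1\le\alpha_3-\alpha_2$, and $S-h_1\ge|\mathcal A|-2\alpha_3$. Every content at least $3$ has a divisor in $\mathcal Q$. By (3),
$$\alpha_3\le2s\sum_a\sum_{q\in\mathcal Q,\ q\mid a}\frac1q\le2s(c(t)+\sigma)<ts-\frac{t(t-1)}2=\frac{|\mathcal A|}2.$$

Suppose now that $N_2>N_o$. In $\mathcal A$, let $E$ count the vectors of even content, and let $O$ count those of odd content on wide lines with $m\ge5$. Let $d$ count the lines of types $(1,3)$ and $(2,4)$. Then
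$$|\mathcal A|=S+E+N_o+O+d,\qquad h_1\le E+O-N_o-d.$$
It suffices to prove $O<|\mathcal A|/2-E$. Even content requires both $a$ and the label to be even, so
$$\frac{|\mathcal A|}2-E\ge\sum_{a\text{ odd}}(a+k_1)\ge(t-1)\Big(k_1+\frac{t-1}4\Big).$$
Put $X=\min\{t-1,\lfloor k/5\rfloor\}\ge1$. We have $n_H\le2H$ for even $H$ and $n_H\le4(H-1)$ for odd $H>1$. It follows that $\sum_{H\le X}n_H/H\le3X-1$ and $\sum_{H\le X}n_H\le(3X^2+1)/2$. Consequently,
$$O\le\sum_{H\le X}n_H\Big(\frac{t-1}{2H}+1\Big)\le3(t-1)X\le\frac35(t-1)k<(t-1)\Big(k_1+\frac{t-1}4\Big).$$
The last step uses $t\le k_1-1$. ∎

**Lemma IV.6.** *Condition $(*)$ can be achieved in each of the following cases: (i) $t=1$; (ii) $t=2$ and $k\ge31$; (iii) $\nu\ge5$ and $3\le t\le2\nu+1$.*

*Proof.* In case (iii), $k\ge15015\cdot17^{\nu-5}$, and hence $t\le2\nu+1\le0.09\sqrt k$.

Split each row into $Y$ pairs, with labels
$$\{1,2\},\ \{2,3\},\ \dots,\ \{Y-1,Y\},\ \{Y,1\}.$$
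The two contents in each pair are coprime. Whenever both vectors lie on simple lines, merge these lines by the first part of Lemma IV.4. Use standard cells otherwise. Vectors on lines of height $1$ have label $a$ and are paired with primitive vectors. In particular, the axis is not merged.

Since $|D|=2k^2-t^2$ and $|\mathcal A|\le4kt$, inequality (2) gives
$$S+2T-h\ge\tfrac79(2k^2-t^2)-4kt-k-6\sum_aW(a).$$
By Lemma II.2, $6\sum_aW(a)$ is at most $0.828k^2$, $1.26k^2$ and $1.35k^2$ in the three cases. The right side is therefore positive in cases (ii) and (iii), and in case (i) for $k\ge8$. For $k=4,5,6,7$, use $W(k)=0,0,4,0$.

Call a pair *spare* if both vectors are primitive. Call it *bad* if neither is primitive and one lies on a wide line. Each nonprimitive vector of $\mathcal A$ on an unmerged line accounts for at most one lonely hole. So $h_1<S$ if spare pairs outnumber bad ones. A bad pair meets a wide line of height at least $2$, so the number of bad pairs is at most
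$$\sum_{H=2}^{t-1}4H\cdot\frac{2(t-1)}H=8(t-1)(t-2).$$

If $t=1$, the pair $\{k_1,1\}$ is spare. If $a$ is odd, the row of length $a$ has
$$a\prod_{p\mid a}(1-2/p)\ge\frac a{2\nu+1}$$
spare pairs, since the $i$th odd prime is at least $2i+1$. This settles $t=2$. In case (iii), there are at least $(t-1)k_1/(4\nu+2)$ spare pairs. This is enough, because $16(t-2)(2\nu+1)\le0.13k<k_1$. ∎

*Proof of Proposition IV.1.* We check (3) whenever Lemma IV.6 does not apply. The right side of (3) exceeds $5t/12$, and Lemma II.1 gives $\sigma\le(1+\ln(t\nu))/3$. There are three cases.

- If $t=2$ and $k\le30$, then $k(k-1)<2310$. Thus $c(t)+\sigma\le\frac14+\frac13+\frac15+\frac17<\frac{15}{16}$, which suffices as $s\ge8$.
- If $t\ge12$ and $\nu\le t/2$, then $c(t)+\sigma\le0.265t+(1+\ln(t^2/2))/3<5t/12$.
- If $3\le t\le11$ and $\nu\le4$, we obtain the bounds below.

| $t$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
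|---|---|---|---|---|---|---|---|---|---|
| $c(t)+\sigma\le$ | 1.412 | 1.841 | 2.166 | 2.43 | 2.82 | 3.00 | 3.29 | 3.66 | 3.89 |

For $t\ge6$, these are less than $5t/12$. For $t=3,4,5$ and $s\ge20$, the right side of (3) is at least $1.425$, $1.85$, $2.25$, respectively. For $t=3,4,5$ and $s\le19$, we have $k\le12$, so $\sigma<0.77$ and $c(t)+\sigma<5t/12$.

Thus $(*)$ holds for every piece, and Lemma IV.2 applies. ∎

## V. Construction of switchers

A *site* is an ordered pair $(x,x')$ of paths of length $2b-1$ that agree outside the middle position. A finite family of sites has two *states*, consisting of all first paths or all second paths.

Let $X,X'$ be disjoint unions of atoms. The family is an *$(X,X')$-switcher* if both states are clean and they cover exactly $Y\sqcup X$ and $Y\sqcup X'$ for some set $Y$. We call $Y$ the *interior*.

We first work in an infinite-dimensional rational vector space $V$. Vectors are called *new* if they are linearly independent modulo all vectors used so far.

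**Proposition V.1.** *For linearly independent $u,u'\in V$, there is a $(\Lambda_0u,\Lambda_0u')$-switcher whose interior avoids $\operatorname{span}(u,u')$.*

### A. Cubes

View the elements of $\mathcal E(2b-1)$ as linear forms. Let $\phi_0,\dots,\phi_{r-1}$ represent the proportionality classes of those with nonzero middle coefficient, where $\phi_0(x)=k_2x_b+x_{b+1}$.

A *cube* with base $z$ and directions $h_1,\dots,h_r$ is the family $c_I=z+\sum_{i\in I}h_i$, $I\subset[1,r]$. It is *free* if $z,h_1,\dots,h_r$ are linearly independent. In the group ring $\mathbb Z[V]$, put
$$\partial c=\sum_I(-1)^{|I|}[c_I]=[z]\prod_i(1-[h_i]).$$
These elements generate the additive group of $J^r$, where $J$ is the augmentation ideal.

The next lemma adapts the switching components of discrete tomography.

**Lemma V.2.** *Let $c$ be a free cube in a finite-dimensional subspace $V_0$. There is a switcher between $\bigcup_{|I|\text{ even}}\Lambda_0c_I$ and $\bigcup_{|I|\text{ odd}}\Lambda_0c_I$ whose interior avoids $V_0$.*

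*Proof.* For $1\le i<r$, choose $a_i\in\mathbb Q^{2b-1}$ with $\phi_0(a_i)=1$, such that the bursts vanishing at $a_i$ are exactly those proportional to $\phi_i$. Let $a_r$ have middle entry $1/k_2$ and all other entries zero. Each nonzero burst outside $\Lambda_0\phi_0$ then vanishes at exactly one $a_i$.

Choose a path $y$ whose entries outside the middle position are new modulo $V_0$, with $\phi_0(y)=z$. A linear form maps $y$ into $V_0$ only if it is a multiple of $\phi_0$. Put $y^I=y+\sum_{i\in I}h_ia_i$, and take the sites $(y^I,y^{I\triangle\{r\}})$ with $|I|$ even.

Suppose that $e(y^I)=e'(y^{I'})$, where $e\neq0$ and $|I|\equiv|I'|\pmod2$. Then $e-e'=\lambda\phi_0$ with $\lambda z\in\operatorname{span}(h_1,\dots,h_r)$. Thus $e=e'$, and $e(a_i)=0$ for every $i\in I\triangle I'$. By parity, $I=I'$. So both states are clean.

A nonzero burst vanishing at $a_i$ takes the same set of values in both states, by the bijection $I\mapsto I\triangle\{i\}$. These values lie outside $V_0$. Finally, $\phi_0(y^I)=c_I$. ∎

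We now pass from one cube to an integral combination of cubes. The array used below is familiar from low-degree testing [12].

**Lemma V.3.** *Let $X,X'$ be disjoint finite sets of nonzero points in a finite-dimensional subspace $V_0$, all lying in different atoms. If $\Delta=\sum_{x\in X}[x]-\sum_{x\in X'}[x]$ belongs to $J^r$, there is a $(\Lambda_0X,\Lambda_0X')$-switcher whose interior avoids $V_0$.*

*Proof.* Write $\Delta$ as a sum of terms $\pm\partial c$, and enlarge $V_0$ to contain these cubes. For each term, take cubes $d^1,\dots,d^r$ with new bases and directions, and form the array
$$c_I+\sum_{j\in I'}d^j_I\qquad(I,I'\subset[1,r]).$$
Every row (fixed $I$) and every column (fixed $I'$) is a cube. The column $I'=\varnothing$ is $c$, and the other columns are free. Evaluating the alternating sum of the array in two ways expresses $\partial c$ as a signed sum of the rows and the other columns. After this substitution, each vertex outside $V_0$ occurs exactly twice. The only vertices in $V_0$ are the bases of rows.

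The signs of the rows based at $z$ add up to the coefficient of $[z]$ in $\Delta$. Pair off rows with the same base and opposite signs. This leaves one row at each point of $X\cup X'$, and that row is free.

Two paired rows have directions $h_j$ and $h'_j$ that are jointly independent modulo $V_0$. Replace the pair using
$$[z]\prod_j(1-[h_j])-[z]\prod_j(1-[h'_j])=\sum_{i=1}^r[z]\,([h'_i]-[h_i])\prod_{j<i}(1-[h'_j])\prod_{j>i}(1-[h_j]).$$
Each summand on the right comes from a free cube. The vertex $z$ disappears, and every other vertex of the two rows occurs once on the right. The additional vertices are
$$z+\sum_{j\in I'}h'_j+\sum_{j\in I}h_j,\qquad I,I'\ne\varnothing,\quad\max I'<\min I.$$
Each occurs twice, for $i=\max I'$ and $i=\min I$. Its components in the new vectors identify the two rows, so it occurs nowhere else.

Now $\Delta$ is a signed sum of free cubes. Each point of $X\cup X'$ occurs once. Every other vertex lies outside $V_0$ and occurs twice, necessarily with opposite signs. Distinct vertices lie in different atoms, since all coefficients of new vectors are nonnegative.

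Apply Lemma V.2 to the cubes in turn, each time avoiding the span of all cubes and all earlier switchers. Interchange the states for cubes with negative sign. The union of these switchers has the required properties. ∎

### B. Switching one atom

*Proof of Proposition V.1.* Let $A'=A^*$ if $k_1<k_2$, and $A'=[1,k_2]$ otherwise. For a site $\tau=(x,x')$, put
$$\delta(\tau)=\sum_e\big([e\cdot x]-[e\cdot x']\big),$$
where $e$ runs over the bursts with middle entry in $A'$. Let $L$ be the additive group generated by $J^r$ and all $\delta(\tau)$. We claim that $L=J$.

Take a site with middle entries $z$ and $0$ and all other entries zero. It shows that $\kappa\sum_{\lambda\in A'}([\lambda z]-1)\in L$, where $\kappa>0$ counts the bursts with a prescribed nonzero middle entry. Taking $j$-fold differences in $z$ gives
$$\kappa\sum_{\lambda\in A'}\prod_{i=1}^j([\lambda h_i]-1)\in L.$$
Modulo $J^{j+1}$, the product $\prod_i([h_i]-1)$ is additive in each $h_i$. So the displayed element is congruent to
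$$([\kappa_jh_1]-1)\prod_{i=2}^j([h_i]-1),\qquad\text{where }\ \kappa_j=\kappa\sum_{\lambda\in A'}\lambda^j>0.$$
Since $V$ is divisible, $J^j\subset L+J^{j+1}$ for every $j\ge1$. As $J^r\subset L$, the claim follows.

Hence $[u]-[u']\equiv\sum_\tau\delta(\tau)\pmod{J^r}$ for some finite list of sites. For each $\tau$, choose sites $\tau_1,\dots,\tau_r$ whose $2b$ free entries are all new. Replace $\tau$ by the sites $\tau+\sum_{i\in I}\tau_i$ with $I\ne\varnothing$, interchanging the two paths when $|I|$ is even. For each burst, the alternating sum over all $I$ comes from a cube, so the congruence is preserved.

The components of a sum in the new vectors determine its site and its burst. They also determine which of the two paths is used, if the middle coefficient is nonzero. The new list is therefore a $(\Lambda_0X,\Lambda_0X')$-switcher with all sums outside $\operatorname{span}(u,u')$, where $X$ and $X'$ are the positive and negative supports of $\sum\delta(\tau)$.

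Lemma V.3 applies to $X'\cup\{u\}$ and $X\cup\{u'\}$. It gives a second switcher whose interior avoids the span of everything used so far. The union of the two switchers covers $\Lambda_0(X\cup X')$ in both states, and exchanges $\Lambda_0u$ with $\Lambda_0u'$. ∎

**Corollary V.4.** *The switcher in Proposition V.1 can be chosen so that any difference of interior points lying in $\operatorname{span}(u,u')$ is a multiple of $u$ or of $u'$.*

*Proof.* Take a new vector $y$. Combine switchers for $(u,y)$ and $(y,u')$, constructed with independent sets of new vectors. The interior consists of $\Lambda_0y$ and the two old interiors. The difference of points from different old interiors lies outside $\operatorname{span}(u,u',y)$. Every other difference involves at most one of $u,u'$. ∎

## VI. Existence of perfect limited magnitude burst correcting codes

### A. Embedding small configurations

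We need three kinds of configuration in $G$. In each, the elements to be chosen form a *system*. This is a list of distinct affine maps $G^d\to G$ whose linear parts are fixed nonzero rational forms.

*1) Switchers.* Fix the switcher of Corollary V.4. Substitute elements from two different atoms of $G$ for $u,u'$, and treat the other basis vectors as variables. The interior points form a system.

*2) Insertion pairs.* Take a path $x'$ of $2b-1$ variables, and let $x$ be obtained by deleting its middle entry. The distinct forms among the sums of $x$ and $x'$ form a system.

*3) Connectors.* Given clean paths $x,x'$, put $4b$ variables $y_1,\dots,y_{4b}$ between them. The new sums come from bursts involving some $y_i$. Two such bursts with the same $y$-part can extend only into the same path. Their difference is a nonzero constant because that path is clean. So the new sums form a system. We also allow $x'$ to be absent, or $x'=x$, which closes a cycle.

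A connector can be made to cover a prescribed atom $\Lambda_0z$, by imposing $y_{2b+1}=z-k_2y_{2b}$. The other new sums still form a system. Indeed, suppose the $y$-parts of two bursts differ by a nonzero multiple of $k_2y_{2b}+y_{2b+1}$. Then both bursts are supported in $[b+1,3b]$, so their values differ by a nonzero multiple of $z$.

Let $C$ bound the sizes of all these systems. Call $R\subset G$ *$\rho$-rich* if, for each system and each $F\subset G$ with $|F|\le\rho^C|G|/(4C)$, some choice of the variables gives distinct values in $R\setminus F$. A *$\rho$-random set* contains each atom independently with probability $\rho$.

**Lemma VI.1.** *For fixed $\rho>0$, a $\rho$-random set is $\rho$-rich with probability $1-o(1)$.*

*Proof.* For a given system, the expected number of points of $G^d$ at which all values lie in $R$ is at least $(\rho^C-o(1))|G|^d$. Changing one atom changes this number by $O(|G|^{d-1})$. By the bounded differences inequality, the number is at least $\rho^C|G|^d/2$, except with probability exponentially small in $|G|$. There are $O(|G|^C)$ systems, so a union bound applies.

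At most $C|F||G|^{d-1}$ points give a value in $F$, and $O(|G|^{d-1})$ give two equal values. ∎

### B. Transferring the packing to $G$

The next lemma uses random-priority clustering, as in [13].

**Lemma VI.2.** *Fix a finite $\mathbb Q^\times$-set $\Omega$ and $\varepsilon>0$. For large $P$, there are random sets $X(\omega)\subset G\setminus\{0\}$, $\omega\in\Omega$, with these properties:*

1. *If $x\in X(\omega)$, $x'\in X(\omega')$ and $\lambda x=\lambda'x'$ with $\lambda,\lambda'\in A^*$, then $\lambda\omega=\lambda'\omega'$.*
2. *The probability that $x\in X(\omega)$ is the same for all $x\neq0$ and $\omega$, and is at least $(1-\varepsilon)/|\Omega|$.*
3. *The sets are determined by independent data attached to the points of $G$. Membership of $x$ depends only on the data at $F'x$, for a fixed finite $F'\subset\mathbb Q^\times$.*

*Proof.* Let $F=\{\pm\prod_{p\le k_2}p^{e_p}:0\le e_p<L\}$, with $L$ so large that
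$$\Big|\bigcap_{\lambda\in A^*}\lambda F\Big|\ge(1-\varepsilon)\Big|\bigcup_{\lambda\in A^*}\lambda F\Big|.$$
For large $P$, distinct elements of $F'=A^*F$ send each $x\ne0$ to distinct points.

Give every point $y$ an independent uniform priority in $[0,1]$ and an independent uniform label $\omega(y)\in\Omega$. Let $c(x)=fx$, with $f\in F$, be the point of highest priority in $Fx$. Set $\xi(x)=f^{-1}\omega(c(x))$.

Put $x$ in $X(\omega)$ if $\xi(x)=\omega$ and $c(\lambda x)=c(x)$ for all $\lambda\in A^*$. In that case $\xi(\lambda x)=\lambda\omega$, which proves property 1. Properties 2 and 3 follow from the construction. ∎

*Proof of Proposition I.4.* Take $A=[0,3]$, $G=\mathbb Z_q$ and $\Omega=\mathbb Z_3$. Let $2$ and $3$ act by adding $1$ and $2$, and let $-1$ and the other primes act trivially. Then $X(0)$ is a splitter set of expected size at least $(1-\varepsilon)(q-1)/3$. The upper bound $(q-1)/3$ is immediate. ∎

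### C. Covering almost all of the group

**Lemma VI.3.** *There is $\rho>0$ such that, for each fixed $\eta>0$, a $\rho$-random set $R$ has the following property with probability $1-o(1)$. For every union of atoms $U\subset R$, some clean family of at most $\eta|G|$ paths has all its sums in $G\setminus U$ and covers all but at most $\eta|G|$ elements of $G\setminus U$.*

*Proof.* Put $M=2b$. Fix a multiple $\ell$ of $M$ with $\ell\ge3Kb/\eta$, and let $N$ be $\ell$ times the number of lines.

*Step 1: partitioning the group.* A *role* is a pair $r=(v,i)$, where $v$ is a line and $i\in\mathbb Z_M$. Put $\Lambda_r=\Lambda_v$. The role $*=(v_0,0)$ is *special*, and the others are *ordinary*.

Let $\Omega'$ consist of $M$ copies of the set in Proposition IV.1 and $M-1$ copies of $\Lambda_0$, the latter with the trivial or sign action as appropriate. Then $|\Omega'|<MK$. There are points $\omega_r\in\Omega'$ for the ordinary roles such that all $\lambda\omega_r$, $\lambda\in\Lambda_r$, are distinct.

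Choose $\rho\le1/4$ with $(1-\rho)^{s+1}\ge1-1/(MK)$. Apply Lemma VI.2 to $\Omega'$ with $\varepsilon=\rho$, independently of $R$, and put
$$X_r^0=\{x\in X(\omega_r):A^*x\cap R=\varnothing\}.$$
The sets $\Lambda_rx$, for ordinary $r$ and $x\in X_r^0$, are pairwise disjoint and avoid $R$. Each $x\ne0$ belongs to $X_r^0$ with the same probability $\theta_0\ge1/(MK)$.

Expand the $2^N$th power of $\|1_{X_r^0}-\theta_0\|_{U^N}$. For all but a proportion $O(1/|G|)$ of the terms, the factor at the base point has mean zero and is independent of the other factors. By Markov's inequality, all these norms are $o(1)$ with probability $1-o(1)$. Fix such an outcome with $|R|\le|G|/2$.

Given $U\subset R$, put $\theta=(1-|U|/|G|)/(MK)$. Keep each point of $X_r^0$ independently with probability $\theta/\theta_0$. The same expansion and the triangle inequality give sets $X_r\subset X_r^0$ with
$$\|1_{X_r}-\theta\|_{U^N}=o(1).$$
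In particular, $|X_r|=(\theta+o(1))|G|$. Let $X_*$ contain one point from each atom outside $U\cup\bigcup_{r\ne *}\Lambda_rX_r$. The sizes $|\Lambda_r|$ of all roles add up to $MK$, so $|X_*|=(\theta+o(1))|G|$ as well.

*Step 2: counting short cyclic sequences.* For $x\in G^{\mathbb Z_\ell}$, consider the $N$ pairwise nonproportional forms $v\cdot(x_i,\dots,x_{i+b-1})$. Give this form the role $(v,i\bmod M)$. Write $X_\psi$ for the set belonging to the role of a form $\psi$.

The special forms have disjoint supports, and an ordinary form meets at most one of these supports. So the special forms together with any one ordinary form are linearly independent, and their values are independent and uniform in $G$.

Fix a form $\psi$ and any function $f:G\to[-1,1]$. Lemma II.3 lets us replace each ordinary indicator by $\theta$ in the average below. The independence just noted then gives
$$\mathbb E_x\,f(\psi(x))\prod_{\psi'\ne\psi}1_{X_{\psi'}}(\psi'(x))=\theta^{N-1}\mathbb Ef+o(1).$$
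Let $d_\psi(z)$ be the conditional mean of the product given $\psi(x)=z$. Taking $f$ to be the sign of $d_\psi-\theta^{N-1}$ shows that
$$\mathbb E_z\,|d_\psi(z)-\theta^{N-1}|=o(1).\tag{4}$$

*Step 3: finding a matching.* Form an $N$-uniform hypergraph on $\bigcup_rX_r$. Each $x$ whose values $\psi(x)$ are distinct and lie in the sets $X_\psi$ supplies an edge consisting of those values. Counted with multiplicity, there are $(\theta^N+o(1))|G|^\ell$ edges. Each pair of vertices lies in $O(|G|^{\ell-2})$ edges.

Put $\Delta=(\ell/M)\theta^{N-1}|G|^{\ell-1}$. By (4), the total excess of the degrees over $\Delta$ is $o(|G|^\ell)$. Delete $o(|G|^\ell)$ edges to make all degrees at most $\Delta$, and give each remaining edge weight $1/\Delta$. Theorem II.4 yields a matching of size at least $(1-\eta/3)M\theta|G|/\ell$.

This matching is a clean family of cyclic sequences covering at least $(1-\eta/3)|G\setminus U|$ elements. It has at most $|G|/\ell$ members. Cutting each one to a path loses at most $Kb$ sums, and the lemma follows. ∎

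### D. Proofs of the main theorems

*Proof of Theorem I.1.* Take $\rho$ from Lemma VI.3. Choose $\gamma>0$ sufficiently small, then $\eta>0$ sufficiently small in terms of $\gamma$, and finally $P$ sufficiently large.

Let $R$ be $\rho$-random. Obtain a $\gamma$-random set $Z\subset R$ by keeping each atom of $R$ with probability $\gamma/\rho$. Fix an outcome in which $R$ is $\rho$-rich and satisfies Lemma VI.3, $Z$ is $\gamma$-rich, and $\gamma|G|/2\le|Z|\le2\gamma|G|$.

Choose a union of atoms $Z_1\subset R\setminus Z$ with $|Z_1|=|Z|$. List the atoms of $Z$ and $Z_1$ alternately. A *packet* is a $K$-element union of atoms lying within $2K$ consecutive places of this list. There are $O(|Z|)$ packets.

*Step 1: an absorber for each packet.* For a packet $X$, choose an insertion pair $x,x'$. Put $E=B(x)\setminus B(x')$ and $E'=B(x')\setminus B(x)$. Then $|E'|=|E|+K$. Match the atoms of $E'$ with those of $E\cup X$, and choose a switcher for each matched pair. The resulting *absorber* has two states:

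- When it is *off*, use $x$ and let the switchers cover $E'$.
- When it is *on*, use $x'$ and let the switchers cover $E\cup X$.

Both states cover $B(x)\cup B(x')$ and the interiors of the switchers. The on state also covers $X$. Switching on does not change the first or last $b-1$ entries of any of the paths involved.

Construct all the absorbers one at a time, and join their paths by connectors into a single path, with every absorber off. Take all newly chosen sums to be unused elements of $R\setminus(Z\cup Z_1)$. Altogether we use $O(\gamma|G|)$ elements, with a constant independent of $\gamma$, so richness of $R$ permits every choice. The sums of the connectors do not depend on the states of the absorbers. Let $U\subset R$ consist of $Z\cup Z_1$ and the sums of this path.

*Step 2: covering everything outside $Z\cup Z_1$.* Apply Lemma VI.3 to $U$. Append the resulting paths to our path, using connectors. Next, append one connector for each uncovered atom outside $Z\cup Z_1$, prescribing that atom. Finally, close the cycle with one more connector.

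Take all unprescribed sums of these connectors to be unused elements of $Z$. There are at most $2\eta|G|+1$ connectors, so richness of $Z$ permits every choice. We obtain a clean cyclic sequence whose set of uncovered nonzero elements is $Z_1\cup Z'$, for some union of atoms $Z'\subset Z$.

*Step 3: absorbing the rest.* Both $|G|-1$ and the number of sums of a cyclic sequence are multiples of $K$. Hence $K$ divides $|Z_1\cup Z'|$. Cut the atoms of $Z_1\cup Z'$, in their listed order, into consecutive groups of $K$ elements. Every second atom of the original list is present, so each group is a packet. Switch on the absorbers of these packets. The resulting clean cyclic sequence covers $G\setminus\{0\}$, and so it has length $n$. ∎

*Proof of Theorem I.3.* Let $\Pi=\prod_{p\le P}p$. Let $n'$ be the least multiple of $\Pi$ with $n'\ge n$, and run the preceding proof in $G=\mathbb Z_{Kn'+1}$.

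Step 3 switches on at least $\gamma|G|/(2K)$ absorbers, and each adds one entry to the sequence. For large $n$, we can therefore leave $n'-n<\Pi$ of them off. This gives a clean cyclic sequence of length $n$, and hence a code of index at most $Kn+K\Pi$.

For the finitely many remaining lengths, use $((s+1)\mathbb Z)^n$ and enlarge $C_0$. ∎

## VII. Conclusion

Perfect linear cyclic burst correcting codes exist for all magnitudes and all $b\ge2$, on a set of lengths of positive density. At every other length, the sphere-packing bound can be met up to an additive constant.

The proof is probabilistic, and we have not estimated $P$. When $Kn+1$ has a small prime factor, perfect codes sometimes exist [2] and sometimes do not (Proposition I.2). We have not classified these lengths. The method also leaves open perfect codes for noncyclic bursts, where the size of the error ball is always divisible by $(s+1)^{b-1}$.
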